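\documentclass[twoside,a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\uad}{\mathcal{U}_{\rm ad}}
\newcommand{\nf}{{\bf n}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\pf}{\par\smallskip\noindent{\em Proof:}\quad}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\title{Second-order optimality conditions for an Allen--Cahn equation with dynamic boundary condition in the presence of pure phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study distributed and boundary control of the Allen--Cahn equation with a dynamic boundary condition. The known second-order theory requires the state to stay uniformly away from the pure phases. We prove necessary and sufficient second-order conditions, without a gap, in two situations where this fails. The first is that of logarithmic potentials with arbitrary initial data of finite energy. The second is that of double obstacle potentials, at controls whose state and adjoint state are regular near the free boundary. There the second variation contains an explicit free boundary integral, which can have either sign. No sign condition is imposed on the adjoint state, and nothing is assumed about the free boundaries of competing states. Quadratic growth is obtained among all controls whose states are close to the reference state in $L^2$.
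\end{abstract}

\section{Introduction}

Fix a time horizon $T>0$ and a smooth bounded domain $\Omega\subset\R^N$, $N\in\{2,3\}$, with boundary $\Gamma$ and exterior normal $\nf$. Write $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. The data of our problem are weights $\beta_1,\dots,\beta_8\ge0$ and the following functions.

\head{(A1)} The targets are $z_Q\in L^2(Q)$, $z_\Sigma\in L^2(\Sigma)$, $z_T\in L^2(\Omega)$, $z_{\Gamma,T}\in L^2(\Gamma)$. The control bounds are $\tilde u_1\le\tilde u_2$ in $L^\infty(Q)$ and $\tilde u_{1_\Gamma}\le\tilde u_{2_\Gamma}$ in $L^\infty(\Sigma)$.

\head{(CP)} Minimize
\begin{align*}
J={}&\frac{\beta_1}2\int_Q|y-z_Q|^2+\frac{\beta_2}2\int_\Sigma|y_\Gamma-z_\Sigma|^2
+\frac{\beta_3}2\int_\Omega|y(T)-z_T|^2\\
&+\frac{\beta_4}2\int_\Gamma|y_\Gamma(T)-z_{\Gamma,T}|^2
+\int_Q\Big(\frac{\beta_5}2u^2+\beta_7|u|\Big)+\int_\Sigma\Big(\frac{\beta_6}2u_\Gamma^2+\beta_8|u_\Gamma|\Big)
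\end{align*}
over the set $\uad$ of pairs $(u,u_\Gamma)$ with $\tilde u_1\le u\le\tilde u_2$ and $\tilde u_{1_\Gamma}\le u_\Gamma\le\tilde u_{2_\Gamma}$, subject to
\begin{gather*}
y_t-\Delta y+\partial f_1(y)+f_2'(y)\ni u\quad\text{in }Q,\tag{1.1}\\
\partial_ty_\Gamma-\Delta_\Gamma y_\Gamma+\partial_\nf y+\partial g_1(y_\Gamma)+g_2'(y_\Gamma)\ni u_\Gamma,\quad y_\Gamma=y_{|\Gamma}\quad\text{on }\Sigma,\tag{1.2}\\
y(0)=y_0,\qquad y_\Gamma(0)=y_{0|\Gamma}.\tag{1.3}
\end{gather*}

The unknown $y$ is a phase fraction, and the values $0$ and $1$ represent the pure phases. The functions $f_2,g_2$ are smooth, while $f_1,g_1$ are convex and confine $y$ to $[0,1]$. The two standard choices for the latter are multiples of $r\ln r+(1-r)\ln(1-r)$ ({\em logarithmic potentials}) and the indicator function $I_{[0,1]}$ ({\em double obstacle potentials}).

Colli and Sprekels \cite{CS} studied {\bf (CP)}, with $\beta_7=\beta_8=0$, for differentiable singular potentials. Their Theorem~3.6 states that a stationary control is locally optimal in $L^\infty$, with quadratic growth in $L^2$, if the Hessian of the reduced cost is coercive on an enlarged critical cone. Sprekels and Tr\"oltzsch \cite{ST} sharpened this result for $\beta_5,\beta_6>0$ and included the $L^1$ terms. In both papers the second-order analysis requires $y_0$ to be bounded away from $0$ and $1$. All states then inherit this property, and the potentials act as smooth functions. For double obstacle potentials, first-order conditions were derived in \cite{CFS}; sufficient conditions are named as an open question in the introduction of \cite{CS}.

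More is known for the elliptic obstacle problem, starting with Mignot \cite{Mi}. The sufficient conditions of Kunisch and D.~Wachsmuth \cite{KW} and of Christof and G.~Wachsmuth \cite{CW} allow general contact sets, but restrict the sign or size of the dual variables near them. Counterexamples in \cite{CW} show that these restrictions cannot simply be dropped, and indicate that necessary second-order conditions are hard to obtain. For directional differentiability and stationarity in parabolic obstacle problems, see \cite{Ch}. No-gap conditions with additional curvature terms are known for bang-bang problems \cite{CW0} and for a nonsmooth quasilinear elliptic equation \cite{CNR}.

Our main result, Theorem~3.5, characterizes quadratic growth by the positivity of an explicit quadratic form on the critical cone. It contains \cite[Theorem~3.6]{CS}, covers the setting of \cite{ST}, and applies in two new situations. For logarithmic potentials and bounded targets, the initial datum may contain pure phases, and no hypothesis on the reference control is needed. For double obstacle potentials, it applies under the regularity hypotheses {\bf (A4)}, {\bf (A5)} on the reference solution. The usual Hessian must then be supplemented by
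\begin{equation*}
\int_Z\frac{\partial_\nu p}{\Lambda}\,(\partial_\nu\xi)^2,\tag{1.4}
\end{equation*}
where $Z$ is the free boundary, $\nu$ its normal, $\Lambda$ the contact force, $p$ the adjoint state and $\xi$ the linearized state. The free boundary may move and may meet $\Gamma$. We know of no earlier no-gap condition for the control of an obstacle problem that accounts for the displacement of the free boundary. Reference states with singular free boundary points are not covered.

Serfaty and Serra \cite{SS} expanded regular free boundaries to second order for smooth families of elliptic obstacle problems. Their formula for the first variation explains the quotient $\partial_\nu\xi/\Lambda$ behind (1.4). Our perturbations are merely in $L^2$, so that the perturbed free boundaries can be irregular. We therefore do not track them, and use instead Rellich's classical multiplier $X\cdot\nabla w$, where $w$ is the difference of two states. This turns the nonsmooth terms in the cost into a quadratic expression in $w$.

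Section~2 contains the assumptions and the stability estimates for the state system. Section~3 treats differentiability, first-order conditions, the second-order expansion of the cost and the second-order conditions. It ends with an example in which (1.4) decides whether a stationary control is optimal. The letters $C,c$ denote positive constants that may depend on the data and on the reference control, but not on the competing controls.

\section{General assumptions and the state system}

From now on a single letter $v$ stands for a pair $(v,v_\Gamma)$. We put
\begin{gather*}
H=L^2(\Omega)\times L^2(\Gamma),\qquad V=\{v\in H^1(\Omega)\times H^1(\Gamma):v_\Gamma=v_{|\Gamma}\},\\
W=V\cap(H^2(\Omega)\times H^2(\Gamma)),\qquad \cH=L^2(0,T;H),\\
\cX=L^\infty(Q)\times L^\infty(\Sigma),\qquad
\cY=H^1(0,T;H)\cap C^0([0,T];V)\cap L^2(0,T;W).
\end{gather*}
The norm and inner product of $\cH$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Operations on pairs are componentwise, and
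\[
\int v:=\int_\Omega v+\int_\Gamma v_\Gamma,\qquad \iint v:=\int_Qv+\int_\Sigma v_\Gamma .
\]
A subscript on $\iint$ restricts both integrals to a subset of $\overline Q$. In the surface part of an integral, $\nabla$ and ${\rm div}$ are the tangential operators. With $Av:=(-\Delta v,\partial_\nf v-\Delta_\Gamma v_\Gamma)$ we thus have $\int\varphi Av=\int\nabla v\cdot\nabla\varphi$ for $v\in W$, $\varphi\in V$. We abbreviate
\begin{gather*}
\beta=(\beta_1,\beta_2),\quad\hat\beta=(\beta_3,\beta_4),\quad\gamma=(\beta_5,\beta_6),\quad\kappa=(\beta_7,\beta_8),\\
z=(z_Q,z_\Sigma),\quad\hat z=(z_T,z_{\Gamma,T}),
\end{gather*}
and fix $R>0$ such that $|u|\le R$ for all $u\in\uad$. The following assumptions, and {\bf (A1)}, are in force throughout.

\head{(A2)} $y_0\in V$, $0\le y_0\le1$, and $f_2,g_2\in C^3[0,1]$.

\head{(A3)} One of the following three cases occurs.
\begin{itemize}
\item[(I)] $f_1,g_1\in C^3(0,1)$ are convex, their derivatives tend to $-\infty$ at $0$ and to $+\infty$ at $1$, and $|f_1'|\le C(1+|g_1'|)$. Moreover, $c\le y_0\le1-c$.
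\item[(II)] $f_1,g_1$ are positive multiples of $r\ln r+(1-r)\ln(1-r)$, and $z,\hat z$ are bounded.
\item[(III)] $f_1=g_1=I_{[0,1]}$.
\end{itemize}
Case (I) is the setting of \cite{CS,ST}. Let $F=(f_1+f_2,g_1+g_2)$ in cases (I), (II), and $F=(f_2,g_2)$ in case (III). The state system becomes
\begin{equation*}
y_t+Ay+F'(y)=u+\lambda,\qquad y(0)=y_0.\tag{2.1}
\end{equation*}
Here $\lambda=0$ and $0<y<1$ a.e. in cases (I), (II). In case (III) we have $0\le y\le1$ and $-\lambda\in\partial I_{[0,1]}(y)$, so that $y=0$ where $\lambda>0$, and $y=1$ where $\lambda<0$.

We use the following known facts. Part (i) is \cite[Theorems~2.3--2.5 and Remark~4.5]{CC}; see also \cite[Proposition~2.2]{CFS}. Parts (ii) and (iii) are \cite[Theorem~2.2 and Lemma~2.3]{CS}.

\head{Theorem 2.1} {\em {\rm(i)} For every $u\in\cH$, problem {\rm(2.1)} has a unique solution with $y\in\cY$ and $F'(y),\lambda\in\cH$. We write $y=\cS(u)$.

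{\rm(ii)} For $b\in\cX$ and $h\in\cH$, the problem $v_t+Av+bv=h$, $v(0)=0$, has a unique solution $v\in\cY$, and $\|v\|_\cY\le C\|h\|$ with $C=C(\Omega,T,\|b\|_\cX)$.

{\rm(iii)} In case {\rm(I)}, $c\le\cS(u)\le1-c$ for all $u\in\uad$.}

\medskip
We fix a reference control $\bar u\in\uad$, with solution $(\bar y,\bar\lambda)$. Given another control $u$, with solution $(y,\lambda)$, we put
\[
h=u-\bar u,\qquad w=y-\bar y,\qquad b=\int_0^1F''(\bar y+sw)\,ds,\qquad k=h-bw .
\]
Then
\begin{equation*}
w_t+Aw=k+\lambda-\bar\lambda,\qquad w(0)=0.\tag{2.2}
\end{equation*}
In case (II) the coefficient $b$ can be unbounded near $t=0$, and we need an extension of Theorem~2.1(ii).

\head{Lemma 2.2} {\em Let $b$ be measurable with $-C_0\le b\le C_0/t$. For every $h\in\cH$, the problem $v_t+Av+bv=h$, $v(0)=0$, has a unique solution $v\in\cY$, and $\|v\|_\cY+\|v/t\|\le C\|h\|$ with $C=C(\Omega,T,C_0)$.}

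\pf Testing with $v$ shows that every solution satisfies
\[
\|v(t)\|_H\le e^{C_0T}\int_0^t\|h(s)\|_H\,ds .
\]
This gives uniqueness and, by Hardy's inequality, $\|v/t\|\le C\|h\|$. Hence $\|bv\|\le C\|h\|$, and Theorem~2.1(ii), with coefficient zero, bounds $v$ in $\cY$. For existence, solve the problems with coefficients $\min\{b,n\}$. Their solutions $v_n$ obey the same bounds, so a subsequence converges to some $v$ weakly in $\cY$ and a.e. The products $\min\{b,n\}v_n$ are bounded in $\cH$ and converge a.e., hence weakly, to $bv$. \qed

\head{Lemma 2.3} {\em In case {\rm(II)} there are $\alpha>0$ and $t_0\in(0,1/e)$ such that, with $m(t)=\alpha t|\ln t|$ for $t\le t_0$ and $m(t)=m(t_0)$ for $t>t_0$,
\begin{equation*}
m(t)\le\cS(u)\le1-m(t)\qquad\text{for all }u\in\uad .\tag{2.3}
\end{equation*}
In cases {\rm(I)} and {\rm(II)}, we have $\|w\|_\cY+\|w/t\|\le C\|h\|$ for all $u\in\uad$.}

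\pf Let $2\alpha$ be the smaller of the two multiples in (II). Then $F'(r)\le2\alpha\ln r+C$ for $0<r\le1/2$. If $t<t_0$ and $0<r<m(t)$, it follows that
\[
m'(t)+F'(r)\le-\alpha|\ln t|+2\alpha\ln|\ln t|+C\le-R,
\]
provided $t_0$ is small. For $t>t_0$ and $0<r<m(t)$, likewise, $m'(t)+F'(r)\le2\alpha\ln m(t_0)+C\le-R$. Therefore $(m-y)_t+A(m-y)=m'+F'(y)-u\le0$ where $y<m$. Since $m(0)=0$, testing with $(m-y)^+$ gives $y\ge m$. The upper bound is symmetric.

For $m(t)\le r\le1-m(t)$ we have
\begin{equation*}
-C\le F''(r)\le C/m(t)\le C/t,\qquad|F'''(r)|\le C/m(t)^2 .\tag{2.4}
\end{equation*}
So Lemma~2.2 applies to (2.2) in case (II). In case (I) it applies by Theorem~2.1(iii). \qed

The rest of this section concerns case (III). In that case we always assume that the reference state has a regular free boundary, in the following sense.

\head{(A4)} There are $d\in C^2(\R^{N+1})$ and $\delta>0$ such that the subsets
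\[
D=\{d>0\},\qquad K=\{d\le0\},\qquad Z=\{d=0\},\qquad Z_\delta=\{0\le d\le\delta\}
\]
of $\overline Q$ have these properties:
\begin{itemize}
\item[(a)] The spatial gradient $\nabla d$ does not vanish on $Z$, and $\nabla_\Gamma d$ does not vanish on $Z\cap\overline\Sigma$.
\item[(b)] $\bar y$ is Lipschitz continuous on $\overline Q$, $D=\{0<\bar y<1\}$, and $\bar y$ agrees on $Z_\delta$ with a function in $C^2(\R^{N+1})$.
\item[(c)] Both components of $\Lambda:=F'(\bar y)-\bar u$ are continuous on $\{d\le\delta\}$. On $K$ they are Lipschitz continuous and nowhere zero.
\end{itemize}

\head{Remark 1:} Condition (a) says that the free boundary is a moving hypersurface which meets $\Gamma$ transversally, if at all. Condition (c) expresses strict complementarity. For the usual potentials and constraints it is automatic at stationary controls; see Remark~2.

\medskip
We denote time slices by $D(t),K(t),Z(t)$, and put
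\[
\int_Zv:=\int_0^T\Big(\int_{Z(t)\cap\Omega}v+\int_{Z(t)\cap\Gamma}v_\Gamma\Big)dt,
\]
with the Hausdorff measures of dimensions $N-1$ and $N-2$. The normal $\nu=\nabla d/|\nabla d|$ points into $D$. In the second integral, $\nabla d$ means $\nabla_\Gamma d$, according to our convention. Let
\[
\cV=\{\varphi\in L^2(0,T;V):\varphi=0\text{ a.e. on }K\},\qquad\chi_\eta=\chi(d/\eta),
\]
where $\chi$ is smooth and nondecreasing, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

We also fix a vector field $X_*\in C^1(\overline Q;\R^N)$ with
\begin{equation*}
X_*\cdot\nf=0\text{ on }\overline\Sigma,\qquad X_*\cdot\nabla d=1\text{ near }Z,\qquad X_*=0\text{ where }|d|\ge\delta .\tag{2.5}
\end{equation*}
To construct it, extend $\nf$ smoothly and take $\nabla d-\vartheta(\nabla d\cdot\nf)\nf$, where the cutoff $0\le\vartheta\le1$ equals $1$ on $\Gamma$ and is supported close to $\Gamma$. By (a), this field has positive scalar product with $\nabla d$ on $Z$. Divide by that product near $Z$, and cut off.

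\head{Lemma 2.4} {\em {\rm(i)} If $v$ and $\nabla v$ are continuous on $Z_\delta$ and $v=0$ on $Z$, then $v/d$ extends continuously to $Z_\delta$, and $\nabla v=(v/d)\nabla d$ on $Z$.

{\rm(ii)} If $\varphi\in\cV$, then $\chi_\eta\varphi\to\varphi$ in $L^2(0,T;V)$ as $\eta\to0$.

{\rm(iii)} We have $\bar\lambda=\Lambda1_K$. On $K$, $\Lambda\ge c$ where $\bar y=0$, and $\Lambda\le-c$ where $\bar y=1$. The function $\phi_*:=X_*\cdot\nabla\bar y/d$ extends continuously to $D\cup Z$, and}
\begin{gather*}
\phi_*|\nabla d|^2=\Lambda\ \text{ on }Z,\qquad\phi_*|\nabla_\Gamma d|^2=\Lambda_\Gamma\ \text{ on }Z\cap\overline\Sigma,\tag{2.6}\\
|\bar y_t|\le Cd,\qquad\min\{\bar y,1-\bar y\}\ge c\,d^2\qquad\text{in }D.\tag{2.7}
\end{gather*}

\pf For fixed $t$, the flow of $-X_*(\cdot,t)$ leaves $\Omega$ and $\Gamma$ invariant. It carries a point of $D$ near $Z$ to $Z$ in time $d$. Thus $v/d$ is the mean value of $X_*\cdot\nabla v$ along this flow line. Since $\nabla v$ is parallel to $\nabla d$ on $Z$, (i) follows. Poincar\'e's inequality along the same lines gives
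\[
\eta^{-2}\iint_{\{0<d<2\eta\}}\varphi^2\le C\iint_{\{0<d<2\eta\}}|\nabla\varphi|^2\to0,
\]
which proves (ii).

In $\{d<0\}$ the function $\bar y$ is locally constant, so $\bar\lambda=\Lambda$ there. In $D$ we have $\bar\lambda=0$, and $Z$ is a null set both in $Q$ and in $\Sigma$. The bounds on $\Lambda$ follow from the sign of $\bar\lambda$, condition (c) and compactness.

Since $\bar y(t)\in H^2(\Omega)$ for a.e. $t$, the gradient of $\bar y$, taken from $D$, vanishes on $Z$. As $\bar y$ is locally constant on $Z$ and $(-d_tX_*,1)$ is tangent to $Z$, also $\bar y_t=0$ on $Z$. Now (i) and (b) give $|\bar y_t|\le Cd$.

Applying (i) to $\nabla\bar y$, we find $\nabla\bar y=d\,a$ with a continuous field $a$, and $\nabla^2\bar y=a\otimes\nabla d$ on $Z$. By symmetry of the Hessian and (2.5), $a=\phi_*\nabla d$ on $Z$. Hence $\Delta\bar y=\phi_*|\nabla d|^2$ on $Z$. Because $\nabla\bar y=0$ there, we also have $\Delta_\Gamma\bar y=\phi_*|\nabla_\Gamma d|^2$ on $Z\cap\overline\Sigma$. Letting $d\to0$ in the equation $\bar y_t+A\bar y+\Lambda=0$, valid in $D$, gives (2.6). In particular $\phi_*\ne0$ on $Z$. Integrating $X_*\cdot\nabla\bar y=\phi_*d$ along the flow proves the second inequality in (2.7) near $Z$. Elsewhere it follows by compactness. \qed

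Let now $u\in\cH$ be arbitrary. We measure the change of the contact set by
\[
E:=\iint(|\lambda|+|\bar\lambda|)|w|=-(\lambda-\bar\lambda,w),\qquad M:=\iint_D|\lambda|\,d+\int_Z|w| .
\]
Testing (2.2) with $w$ gives
\begin{equation*}
\|\nabla w\|^2+E=(k-w_t,w).\tag{2.8}
\end{equation*}
The same test on $(0,t)$, the boundedness of $b$ and Gronwall's lemma yield
\begin{equation*}
\|w\|_{C^0([0,T];H)}+\|\nabla w\|+\|k\|\le C\|h\|,\qquad E\le C\|h\|\,\|w\| .\tag{2.9}
\end{equation*}
Where $\lambda\ne0$ we have $|w|\ge\min\{\bar y,1-\bar y\}$. So Lemma~2.4(iii) implies
\begin{equation*}
\iint_K|w|+\iint_D|\lambda|\,d^2\le CE.\tag{2.10}
\end{equation*}
The quantity $M$ carries one power of $d$ less, and the energy estimate does not control it.

Call $\phi$ a {\em weight} if it is a bounded measurable pair on $D\cup Z$ which on $Z_\delta$ is given by a single continuous function. For a weight $\phi$ and a $C^1$ vector field $X$ that is tangential on $\Sigma$, define
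\begin{align*}
\cM(\phi)&:=\iint_D\lambda\,d\,\phi+\int_Zw\,\phi\,|\nabla d|,\\
R_X(w,k)&:=\iint\Big((k-w_t)X\cdot\nabla w-\nabla w\cdot(\nabla X)\nabla w+\tfrac12({\rm div}X)|\nabla w|^2\Big).
\end{align*}

\head{Lemma 2.5} {\em Let $\zeta\in C^\infty(\R^{N+1})$ and $X=\zeta X_*$. Then}
\begin{equation*}
\cM(\zeta\phi_*)=R_X(w,k)+\iint_Kw\,{\rm div}(\Lambda X).\tag{2.11}
\end{equation*}

\pf For $v\in H^2(G)$, where $G$ is a bounded Lipschitz open set with outer normal $n$, Rellich's identity reads
\begin{align*}
-\int_G\Delta v\,X\cdot\nabla v={}&\int_G\Big(\nabla v\cdot(\nabla X)\nabla v-\tfrac12({\rm div}X)|\nabla v|^2\Big)\\
&+\int_{\partial G}\Big(\tfrac12|\nabla v|^2X\cdot n-\partial_nv\,X\cdot\nabla v\Big).\tag{2.12}
\end{align*}
It follows from Gauss' theorem, and it holds in the same form on subdomains of $\Gamma$. We apply it to $w$ on $\Omega$ and on $\Gamma$. As $X$ is tangential, the only boundary term is $-\int_\Gamma\partial_\nf w\,X\cdot\nabla_\Gamma w_\Gamma$, and it cancels against the term $\partial_\nf w$ in $Aw$. Testing (2.2) with $X\cdot\nabla w$ therefore gives
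\[
(\bar\lambda-\lambda,X\cdot\nabla w)=R_X(w,k).
\]
The first derivatives of a Sobolev function vanish a.e. on its level sets. Hence $\lambda\nabla y=0$ a.e., and
\[
-(\lambda,X\cdot\nabla w)=(\lambda,X\cdot\nabla\bar y)=\iint_D\lambda\,d\,\zeta\phi_* .
\]
Gauss' theorem on $K(t)$ yields
\[
(\bar\lambda,X\cdot\nabla w)=\int_Zw\,\Lambda\,X\cdot\nu-\iint_Kw\,{\rm div}(\Lambda X).
\]
By (2.5) and (2.6), $\Lambda X\cdot\nu=\zeta\phi_*|\nabla d|$ on both parts of $Z$. \qed

\head{Lemma 2.6} {\em In case {\rm(III)}, every $u\in\cH$ satisfies}
\begin{equation*}
\|w\|^2_{H^1(0,T;H)\cap C^0([0,T];V)}+M\le C\|h\|^2 .\tag{2.13}
\end{equation*}

\pf By Lemma~2.4(iii) there is $\delta'\in(0,\delta)$ such that, at each point of $Z_{\delta'}$, either $\phi_*\ge c$ and $\bar y\le1/2$, or $\phi_*\le-c$ and $\bar y\ge1/2$. If $\lambda\phi_*<0$ at such a point, then $y$ lies on the opposite obstacle, and $|w|\ge1/2$. In $D\setminus Z_{\delta'}$ we have $|w|\ge c$ wherever $\lambda\neq0$. Hence
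\[
\lambda\,d\,\phi_*\ge c|\lambda|d-C|\lambda||w|\quad\text{in }D.
\]
On $Z$ we have $w\ge0$ where $\bar y=0$ and $w\le0$ where $\bar y=1$, so that $w\phi_*|\nabla d|\ge c|w|$. Thus $\cM(\phi_*)\ge cM-CE$. From (2.11) with $\zeta=1$, (2.9) and (2.10), we obtain
\begin{equation*}
M\le C\|h\|\,(\|h\|+\|w_t\|).\tag{2.14}
\end{equation*}

Next we test (2.2) with $w_t$ on $(0,\tau)$. Since $\lambda y_t=0$ a.e., (2.7) gives $\iint|\lambda w_t|=\iint_D|\lambda\bar y_t|\le CM$. Gauss' theorem in space and time gives
\begin{align*}
-\iint_{\{t<\tau\}}\bar\lambda w_t={}&-\int(1_K\Lambda w)(\tau)-\int_{Z\cap\{t<\tau\}}\frac{\Lambda w\,d_t}{|\nabla d|}+\iint_{K\cap\{t<\tau\}}\Lambda_tw\\
\le{}&C(M+E),
\end{align*}
because $\Lambda w\ge0$ on $K$. Consequently,
\[
\|w_t\|^2+\sup_\tau\int|\nabla w(\tau)|^2\le C(\|h\|^2+M).
\]
Together with (2.14), (2.9) and Young's inequality, this proves (2.13). \qed

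\section{The optimal control problem}

In cases (I) and (II) we set $K=Z=\emptyset$ and $\cV=L^2(0,T;V)$. In all three cases let
\begin{align*}
\cW&=\{v\in\cV\cap H^1(0,T;H):v(0)=0\},\\
B(v,\varphi)&=\iint\big((v_t+F''(\bar y)v)\varphi+\nabla v\cdot\nabla\varphi\big).
\end{align*}
The form $B$ is well defined on $\cW\times\cV$; in case (II) this follows from (2.4) and Hardy's inequality. Since $F''\ge-C$, we have, for large $\mu$,
\begin{equation*}
B(v,e^{-\mu t}v)\ge c\big(\|v\|^2_{L^2(0,T;V)}+\|v(T)\|_H^2\big)\qquad\forall\,v\in\cW.\tag{3.1}
\end{equation*}
We write $\cJ(u)$ for the cost of the control $u$, and $\cT(u)$ for the sum of its four tracking terms.

\subsection{Differentiability of the control-to-state operator}

The linearized problem for $h\in\cH$ is
\begin{equation*}
\xi\in\cW,\qquad B(\xi,\varphi)=(h,\varphi)\quad\forall\,\varphi\in\cV.\tag{3.2}
\end{equation*}
In case (III) it is posed in $D$, with zero Dirichlet data on $Z$.

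A sequence $(\varepsilon_n,h_n)$ with $\varepsilon_n>0$ will be called a {\em variation in the direction $h$} if
\[
u_n:=\bar u+\varepsilon_nh_n\in\uad,\qquad h_n\rightharpoonup h\ \text{in }\cH,\qquad\cS(u_n)\to\bar y\ \text{in }\cH .
\]
The last property is automatic if $\varepsilon_n\to0$, but we do not require $\varepsilon_n\to0$. Quantities associated with $u_n$ are denoted by $w_n,b_n,k_n,\lambda_n,E_n,M_n,\cM_n$, and $\xi_n:=w_n/\varepsilon_n$.

\head{Theorem 3.1} {\em For each $h\in\cH$, problem {\rm(3.2)} has a unique solution $\xi=\xi^h$. Along every variation in the direction $h$,
\begin{gather*}
\xi_n\to\xi\ \text{ weakly in }H^1(0,T;H)\text{ and strongly in }C^0([0,T];L^4(\Omega)\times L^4(\Gamma)),\\
k_n/\varepsilon_n\rightharpoonup h-F''(\bar y)\xi\ \text{ in }\cH .
\end{gather*}
In case {\rm(III)}, moreover, $\xi_n\to\xi$ strongly in $L^2(0,T;V)$, and $E_n/\varepsilon_n^2\to0$.}

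\pf Uniqueness follows from (3.1), so it suffices to argue along subsequences. By Lemmas~2.3 and~2.6, $\xi_n$ is bounded in $H^1(0,T;H)\cap C^0([0,T];V)$, and $b_n\xi_n$ is bounded in $\cH$. The space $V$ embeds compactly in $L^4(\Omega)\times L^4(\Gamma)$. By \cite[Sect.~8, Cor.~4]{Si}, a subsequence converges to some $\xi$ in the first two senses, and weakly in $L^2(0,T;V)$. We may assume that $\xi_n\to\xi$ and $w_n\to0$ a.e. Then $b_n\xi_n\rightharpoonup F''(\bar y)\xi$ in $\cH$. In cases (I), (II) we can now pass to the limit in (2.2), divided by $\varepsilon_n$. Existence for every $h$ follows in these cases from Lemma~2.2.

In case (III), (2.9) gives $E_n/\varepsilon_n\le C\|w_n\|\to0$. By (2.10), $\xi=0$ on $K$, and $\lambda_n/\varepsilon_n\to0$ in $L^1(\{d\ge\eta\})$ for every $\eta>0$. Hence (3.2) holds for the test functions $\chi_\eta\varphi$ with bounded $\varphi\in\cV$. By Lemma~2.4(ii) and truncation, it holds for all $\varphi\in\cV$. This argument does not use $u_n\in\uad$, so the choice $h_n=h$, $\varepsilon_n=1/n$ proves existence. Finally, by (2.8) and by (3.2) with $\varphi=\xi$,
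\[
\|\nabla\xi_n\|^2+\frac{E_n}{\varepsilon_n^2}=\Big(\frac{k_n}{\varepsilon_n}-\partial_t\xi_n,\xi_n\Big)\to(h-F''(\bar y)\xi-\xi_t,\xi)=\|\nabla\xi\|^2 .
\]
Weak lower semicontinuity of the norm gives the last two assertions. \qed

\subsection{First-order necessary optimality conditions}

Put $L(v):=\iint\beta(\bar y-z)v+\int\hat\beta(\bar y(T)-\hat z)v(T)$, so that
\begin{equation*}
\cT(u)-\cT(\bar u)=L(w)+\frac12\iint\beta w^2+\frac12\int\hat\beta w(T)^2 .\tag{3.3}
\end{equation*}
The adjoint problem is
\begin{equation*}
p\in\cV,\qquad B(v,p)=L(v)\quad\forall\,v\in\cW.\tag{3.4}
\end{equation*}
It is the weak form of $-p_t+Ap+F''(\bar y)p=\beta(\bar y-z)$, $p(T)=\hat\beta(\bar y(T)-\hat z)$ outside $K$, with $p=0$ on $K$. At a.e. point of $Q$ and of $\Sigma$ we define, for $s\in\R$,
\[
\ell(s):=\begin{cases}(p+\gamma\bar u)s+\kappa(|\bar u+s|-|\bar u|)&\text{if }\tilde u_1\le\bar u+s\le\tilde u_2,\\+\infty&\text{otherwise.}\end{cases}
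\]
This function is convex, piecewise affine on its domain, and $\ell(0)=0$. For $\bar u+h\in\uad$,
\begin{equation*}
\cJ(\bar u+h)-\cJ(\bar u)=\iint\Big(\ell(h)+\frac\gamma2h^2\Big)+\cT(\bar u+h)-\cT(\bar u)-(p,h).\tag{3.5}
\end{equation*}

\head{Theorem 3.2} {\em Problem {\rm(3.4)} has a unique solution $p$, which is bounded in case {\rm(II)}. If $\bar u$ is locally optimal in the sense of $\cX$, then, a.e. in $Q$ and on $\Sigma$,}
\begin{equation*}
\ell(s)\ge0\qquad\forall\,s\in\R .\tag{3.6}
\end{equation*}

\pf We use Lions' duality argument. By (3.1), $|L(v)|\le C\|B(v,\cdot)\|_{\cV^*}$ for $v\in\cW$. So $B(v,\cdot)\mapsto L(v)$ is a bounded functional on a subspace of $\cV^*$, and the Hahn--Banach theorem provides $p$. Every solution satisfies $(p,h)=B(\xi^h,p)=L(\xi^h)$ for all $h\in\cH$, which proves uniqueness.

In case (II), test (3.2) with Lipschitz approximations of ${\rm sign}\,\xi^h$. As $F''\ge-C$, this gives $\sup_t\int|\xi^h(t)|\le C\iint|h|$. The targets are bounded, hence $|(p,h)|\le C\iint|h|$, and $p\in\cX$.

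Let $\bar u$ be locally optimal and $\bar u+h\in\uad$. By (3.3), (3.5), Theorem~3.1 and convexity,
\[
0\le\cJ(\bar u+\varepsilon h)-\cJ(\bar u)\le\varepsilon\iint\ell(h)+o(\varepsilon)\qquad(\varepsilon\searrow0).
\]
Taking $h=s1_{\{\ell(s)<0\}}$, we obtain $\ell(s)\ge0$ a.e. for each rational $s$. Convexity and $\ell(0)=0$ extend this to all $s$. \qed

For $\kappa=0$, (3.6) is equivalent to the familiar inequality $(p+\gamma\bar u,u-\bar u)\ge0$ for all $u\in\uad$.

\subsection{The second-order expansion of the cost functional}

In case (III), and only there, we assume from now on:

\head{(A5)} The adjoint state $p$ is bounded, and $p$, $\nabla p$ extend continuously to $Z_\delta$. The target $z$ is bounded on $K$, and $\hat\beta(\bar y(T)-\hat z)=0$ on $K(T)$.

\head{Remark 2:} The last requirement makes the terminal condition for $p$ compatible with $p=0$ on $K$. It is void if $\beta_3=\beta_4=0$. Suppose next that $\beta_5,\beta_6>0$, that the control bounds are constants with $\tilde u_1\le0\le\tilde u_2$, and that (3.6) holds. Then $\bar u$ is a continuous function of $p$ which vanishes where $p=0$. So $\Lambda=F'(\bar y)$ on $K$, and {\bf (A4)}(c) follows from the continuity of $p$ whenever $f_2',g_2'$ do not vanish at $0$ and $1$. This is true for the standard choice of positive multiples of $r(1-r)$.

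\medskip
The next lemma identifies the contribution of the free boundary. Normal derivatives on $Z$ are taken from $D$.

\head{Lemma 3.3} {\em In case {\rm(III)}, let $h\in\cH$ and $\xi=\xi^h$. For a.e. $t$, the components of $\xi(t)$ are of class $H^2$ on $D(t)\cap\Omega$ and $D(t)\cap\Gamma$, and $\int_Z(\partial_\nu\xi)^2\le C\|h\|^2$. Along every variation in the direction $h$, and for every weight $\phi$,}
\begin{equation*}
\frac{\cM_n(\phi)}{\varepsilon_n^2}\to\frac12\int_Z\frac{\phi\,|\nabla d|}{\Lambda}(\partial_\nu\xi)^2 .\tag{3.7}
\end{equation*}

\pf {\em Step 1: regularity.} Put $\tilde k=h-F''(\bar y)\xi$. Test (3.2) with $\chi_\eta$ times products of a function of time and an element of $V$, and use the separability of $V$. For a.e. $t$ we find that $v=\xi(t)$ and $r=(\tilde k-\xi_t)(t)\in H$ satisfy $\int\nabla v\cdot\nabla\varphi=\int r\varphi$ for all $\varphi\in V$ vanishing near $K(t)$. As in Lemma~2.4(ii), this extends to all $\varphi\in V$ vanishing on $K(t)$.

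Let $G=D(t)\cap\Omega$ and $G_\Gamma=D(t)\cap\Gamma$. By {\bf (A4)}(a), near each point of $Z(t)\cap\Gamma$ the function $d$ and the signed distance to $\Gamma$ are part of a system of $C^2$ coordinates. In these coordinates $G$ is a quarter space. In particular, $G$ is a Lipschitz set.

We have $\Delta v\in L^2(G)$. The trace of $v$ equals $v_\Gamma\in H^1_0(G_\Gamma)$ on $G_\Gamma$ and zero on $Z(t)$, so it belongs to $H^1(\partial G)$. By Ne\v cas' theorem \cite[Theorem~4.24]{McL}, these two facts imply that the normal derivative of $v$ belongs to $L^2(\partial G)$. Hence $-\Delta_\Gamma v_\Gamma=r_\Gamma-\partial_\nf v\in L^2(G_\Gamma)$. The boundary of $G_\Gamma$ is of class $C^2$ or empty, and so $v_\Gamma\in H^2(G_\Gamma)$.

Extend $v_\Gamma$ locally so that it does not depend on the coordinate measuring the distance to $\Gamma$. A partition of unity then gives $\tilde v\in H^2(G)$ with $v-\tilde v\in H^1_0(G)$. After localization and the change of coordinates, $v-\tilde v$ solves a homogeneous Dirichlet problem on a bounded convex domain. The operator is symmetric and uniformly elliptic, in divergence form with Lipschitz coefficients, and the right-hand side is in $L^2$. Such solutions belong to $H^2$ by \cite[Theorem~3.2.1.2]{Gr}. Thus $v\in H^2(G)$.

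{\em Step 2: special weights.} Let $X=\zeta X_*$ with smooth $\zeta$. Apply (2.12) to $v$ on $G$ and on $G_\Gamma$. The terms with $\partial_\nf v$ cancel as before. On $Z(t)$ the outer normal is $-\nu$ and $\nabla v=(\partial_\nu v)\nu$, so the boundary integrand is $\frac12(X\cdot\nu)(\partial_\nu v)^2$. Integrating in time, we get
\begin{equation*}
R_X(\xi,\tilde k)=\frac12\int_Z\frac{\zeta}{|\nabla d|}(\partial_\nu\xi)^2 .\tag{3.8}
\end{equation*}
By Lemma~2.6, $\xi$ is bounded in $H^1(0,T;H)\cap L^2(0,T;V)$ by $C\|h\|$. So the choice $\zeta=1$ gives the asserted bound on $\partial_\nu\xi$.

By Theorem~3.1, $\nabla\xi_n$ converges strongly and $k_n/\varepsilon_n-\partial_t\xi_n$ converges weakly. Hence $\varepsilon_n^{-2}R_X(w_n,k_n)\to R_X(\xi,\tilde k)$. The last term in (2.11) is $O(E_n)=o(\varepsilon_n^2)$. In view of (2.6) and (3.8), this proves (3.7) for $\phi=\zeta\phi_*$.

{\em Step 3: general weights.} Let $\eta>0$. Since $\phi_*\ne0$ on $Z$, there is a smooth $\zeta$ with $|\phi-\zeta\phi_*|\le\eta$ on $Z$. Then $|\phi-\zeta\phi_*|\le2\eta+C_\eta d$ on $D$. By (2.10) and (2.13),
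\[
\varepsilon_n^{-2}|\cM_n(\phi-\zeta\phi_*)|\le C\varepsilon_n^{-2}(\eta M_n+C_\eta E_n)\le C\eta+o(1).
\]
The right-hand sides of (3.7) for $\phi$ and for $\zeta\phi_*$ differ by at most $C\eta$. Let $n\to\infty$ and then $\eta\to0$. \qed

For $h\in\cH$ and $\xi=\xi^h$ we define
\begin{equation*}
q(h):=\iint\big(\beta-pF'''(\bar y)\big)\xi^2+\int\hat\beta\,\xi(T)^2+\int_Z\frac{\partial_\nu p}{\Lambda}(\partial_\nu\xi)^2 .\tag{3.9}
\end{equation*}
The last term occurs only in case (III). In case (II) the first integral converges by (2.4), Lemma~2.2 and the boundedness of $p$.

\head{Theorem 3.4} {\em Along every variation in the direction $h$,}
\begin{equation*}
\frac{\cT(u_n)-\cT(\bar u)-\varepsilon_n(p,h_n)}{\varepsilon_n^2}\to\frac12\,q(h).\tag{3.10}
\end{equation*}

\pf We first express $L(w)$ through $p$ for a single control $u\in\uad$; the elliptic counterpart of this step is in \cite[Section~3]{CW}. Write
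\[
F'(y)-F'(\bar y)-F''(\bar y)w=\tfrac12e\,w^2,\qquad e:=2\int_0^1(1-s)F'''(\bar y+sw)\,ds .
\]
Since $p\bar\lambda=0$, testing (2.2) with $p$ gives
\begin{equation*}
B(w,p)=(p,u-\bar u)-\frac12\iint p\,e\,w^2+(p,\lambda).\tag{3.11}
\end{equation*}
In cases (I), (II), we have $\lambda=0$ and $L(w)=B(w,p)$.

In case (III), $w$ need not belong to $\cW$, so we insert $v=\chi_\eta w$ in (3.4). The derivatives of $\chi_\eta$ produce two terms. The function $p\,\partial_t\chi_\eta$ is uniformly bounded, because $|p|\le Cd$ in $D$, and it is supported in $Z_{2\eta}$. Its contribution therefore tends to zero with $\eta$. By the coarea formula, {\bf (A5)} and $w\in L^2(0,T;C^0(\overline\Omega))$, we have $\iint w\nabla\chi_\eta\cdot\nabla p\to\int_Zw\,\partial_\nu p$. Thus
\[
L(1_Dw)=B(w,p)+\int_Zw\,\partial_\nu p .
\]
By {\bf (A5)} and (2.10), $|L(1_Kw)|\le CE$. By Lemma~2.4(i), $p/d$ is a weight, and $\partial_\nu p=(p/d)|\nabla d|$ on both parts of $Z$. Hence (3.11) yields
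\begin{equation*}
L(w)=(p,u-\bar u)-\frac12\iint p\,e\,w^2+\cM(p/d)+O(E).\tag{3.12}
\end{equation*}
In cases (I), (II) the same formula holds without the last two terms.

We insert (3.12) in (3.3), take $u=u_n$ and divide by $\varepsilon_n^2$. By Theorem~3.1 and Lemma~3.3, it remains to prove that
\begin{equation*}
\iint p\,e_n\xi_n^2\to\iint pF'''(\bar y)\xi^2 .\tag{3.13}
\end{equation*}
We know that $\xi_n^2\to\xi^2$ in $\cH$, and that $e_n\to F'''(\bar y)$ in measure. In cases (I) and (III) the $e_n$ are uniformly bounded. Then $pe_n\to pF'''(\bar y)$ in $\cH$, and (3.13) follows. In case (II) this argument applies on $\{t>\tau\}$ for each $\tau\in(0,t_0)$. By (2.4) and Lemma~2.3, the remaining part satisfies
\[
\iint_{\{t<\tau\}}|p\,e_n|\,\xi_n^2\le C\sup_{t<\tau}\frac{t^2}{m(t)^2}\,\|\xi_n/t\|^2\le\frac{C}{|\ln\tau|^2}.
\]
The limit integrand obeys the same bound. Letting $\tau\to0$ completes the proof. \qed

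\subsection{Second-order necessary and sufficient optimality conditions}

Let $\ell'(s):=\lim_{\tau\searrow0}\ell(\tau s)/\tau$. For a control satisfying (3.6), the {\em critical cone} and the {\em second variation} are
\[
C(\bar u):=\{h\in\cH:\ell'(h)=0\text{ a.e.}\},\qquad\cQ(h):=q(h)+\iint\gamma h^2 .
\]
Since $\ell$ is piecewise affine, $\ell'(s)=0$ means that $\ell(\tau s)=0$ for all small $\tau>0$. For $\kappa=0$, the cone consists of those $h$ for which $h=0$ where $p+\gamma\bar u\ne0$, $h\ge0$ where $\bar u=\tilde u_1$, and $h\le0$ where $\bar u=\tilde u_2$.

In order to admit vanishing weights, we also use the condition
\begin{equation*}
\exists\,c_0>0:\qquad\ell(s)+\frac\gamma2s^2\ge c_0s^2\quad\forall\,s\in\R,\ \text{ a.e. in }Q\text{ and on }\Sigma .\tag{3.14}
\end{equation*}
It implies (3.6), because $\ell(s)\ge\ell(\tau s)/\tau\ge-\gamma\tau s^2/2$ for $0<\tau<1$. If $\beta_5,\beta_6>0$, it is equivalent to (3.6). We can now state the main result.

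\head{Theorem 3.5} {\em Assume {\bf (A1)}--{\bf (A3)}, and let $\bar u\in\uad$. In the double obstacle case {\rm(III)}, assume also {\bf (A4)} and {\bf (A5)}.

{\rm(a)} If $\bar u$ is locally optimal in the sense of $\cX$, then {\rm(3.6)} holds and $\cQ(h)\ge0$ for all $h\in C(\bar u)$.

{\rm(b)} The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] Condition {\rm(3.14)} holds, and $\cQ(h)>0$ for all $h\in C(\bar u)\setminus\{0\}$.
\item[\rm(ii)] There are $\sigma,\varepsilon>0$ such that
\begin{equation*}
\cJ(u)\ge\cJ(\bar u)+\sigma\|u-\bar u\|^2\tag{3.15}
\end{equation*}
for all $u\in\uad$ with $\|u-\bar u\|_\cX\le\varepsilon$.
\item[\rm(iii)] There are $\sigma,\varepsilon>0$ such that {\rm(3.15)} holds for all $u\in\uad$ with $\|\cS(u)-\bar y\|\le\varepsilon$.
\end{itemize}}

\pf By (3.5) and Theorem~3.4, every variation in a direction $h$ satisfies
\begin{equation*}
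\frac{\cJ(u_n)-\cJ(\bar u)}{\varepsilon_n^2}=\iint\Big(\frac{\ell(\varepsilon_nh_n)}{\varepsilon_n^2}+\frac\gamma2h_n^2\Big)+\frac12q(h)+o(1).\tag{3.16}
\end{equation*}

{\em Proof of {\rm(a)} and of {\rm(ii)}$\Rightarrow${\rm(i)}.} Suppose that (3.15) holds for $\|u-\bar u\|_\cX\le\varepsilon$, with some $\sigma\ge0$. Theorem~3.2 gives (3.6). For $h\in C(\bar u)$, put $\varepsilon_n=1/n$, and let $h_n=h$ where $|h|\le\sqrt n$ and $\ell(h/n)=0$, and $h_n=0$ elsewhere. Then $u_n\in\uad$, $u_n\to\bar u$ in $\cX$, and $h_n\to h$ in $\cH$. So (3.16) gives $\cQ(h)\ge2\sigma\|h\|^2$. This proves (a), and also the second half of (i) if $\sigma>0$.

Let $\sigma>0$, and let $s$ be rational with $0<|s|\le\varepsilon$. Suppose that $\ell(s)+\gamma s^2/2\le\sigma s^2/2$ on a set of positive measure in $Q$ or in $\Sigma$. Choose subsets $G_n$ of this set with measures $0<|G_n|\to0$, and put $u_n=\bar u+s1_{G_n}$, $\varepsilon_n=|s||G_n|^{1/2}$. This is a variation in the direction $0$ with $\|h_n\|=1$. Then (3.16) gives $\sigma\le\sigma/2$, which is false.

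At a.e. point, therefore, the convex function $\ell(s)+\gamma s^2/2$ vanishes at $0$ and dominates $\sigma s^2/2$ at all rational $s$ with $|s|\le\varepsilon$. It is monotone on either side of $0$ and infinite for $|s|>2R$. This implies (3.14).

{\em Proof of {\rm(i)}$\Rightarrow${\rm(iii)}.} We use the standard contradiction argument; see \cite{CT1}, and \cite{CT2} for neighborhoods defined through the state. If (iii) fails, there are $u_n\in\uad$ with $\cS(u_n)\to\bar y$ in $\cH$ and
\[
\cJ(u_n)<\cJ(\bar u)+\varepsilon_n^2/n,\qquad\varepsilon_n:=\|u_n-\bar u\|>0 .
\]
Along a subsequence, $h_n=(u_n-\bar u)/\varepsilon_n$ converges weakly to some $h$. By (3.16),
\begin{equation*}
\limsup_{n\to\infty}\iint\Big(\frac{\ell(\varepsilon_nh_n)}{\varepsilon_n^2}+\frac\gamma2h_n^2\Big)\le-\frac12q(h).\tag{3.17}
\end{equation*}
By (3.14), the left-hand side is at least $c_0$. Hence $q(h)<0$, so that $h\ne0$ and $\xi^h\ne0$. Since $w_n\to0$ and $w_n/\varepsilon_n\to\xi^h$ in $\cH$, it follows that $\varepsilon_n\to0$. Convexity and (3.17) now give
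\[
0\le\iint\ell'(h_n)\le\frac1{\varepsilon_n}\iint\ell(\varepsilon_nh_n)\le C\varepsilon_n\to0 .
\]
The functional $\iint\ell'(\cdot)$ is convex and, by Fatou's lemma, lower semicontinuous on $\cH$. It is therefore weakly lower semicontinuous, and $h\in C(\bar u)\setminus\{0\}$. On the other hand, (3.17) and $\ell\ge0$ imply $\cQ(h)\le0$. This contradicts (i).

Finally, (iii) implies (ii) by Lemmas~2.3 and~2.6. \qed

\head{Remark 3:} The hypotheses of \cite[Theorem~3.6]{CS} imply (i), in case (I) with $\kappa=0$. There, $\cQ$ is assumed coercive on the bounded directions that obey the sign conditions and vanish where $|p+\gamma\bar u|>\tau$, for some $\tau>0$. The closure of this cone contains $C(\bar u)$. If $\beta_5=0$, coercivity forces $|p|>\tau$ a.e. in $\{\tilde u_1<\tilde u_2\}\subset Q$. Otherwise the cone would contain normalized multiples $h_n\rightharpoonup0$ of characteristic functions, with $\cQ(h_n)\to0$. Hence $\ell(s)\ge\tau|s|$ in $Q$. The same holds on $\Sigma$ if $\beta_6=0$, and (3.14) follows.

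\subsection{An example}

We show that {\bf (A4)} and {\bf (A5)} hold at stationary controls with a nonempty free boundary, and that (1.4) cannot be omitted. Consider case (III), and let $\Omega$ contain the closed unit ball. Take $f_2(r)=g_2(r)=r(1-r)$, $\beta_1=\dots=\beta_6=1$, $\kappa=0$ and $d=(1-|x|^2)/2$. Given $\theta\in\R$, choose a smooth function $Y$ on $[0,\infty)$ with
\[
0<Y(s)<1\quad\text{for }s>0,\qquad Y(s)=\tfrac12s^2+\tfrac16(\theta+N+2)s^3+O(s^4)\quad\text{as }s\to0.
\]
In the unit ball define the time-independent functions
\begin{gather*}
\bar y=y_0=Y(d),\qquad\bar u=-\Delta\bar y+1-2\bar y,\qquad p=-\bar u,\\
z_Q=\bar y+\Delta p+2p,\qquad z_T=\bar y-p .
\end{gather*}
Extend them by zero, let all surface components vanish, and choose constant control bounds that are inactive.

From $\Delta\bar y=(1-2d)Y''(d)-NY'(d)$ we get $p=\theta d+O(d^2)$ in the ball. Thus $\bar y=\cS(\bar u)$, with $\Lambda=1$ on $K$, and $p$ solves (3.4). Conditions {\bf (A4)}, {\bf (A5)} and (3.14) hold, and $C(\bar u)=\cH$. The linearized state solves $\xi_t-\Delta\xi-2\xi=h$ in the ball, with zero initial and boundary values, and does not depend on $\theta$. Since $F'''=0$,
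\begin{gather*}
\cQ(h)=\cQ_0(h)+\theta\int_Z(\partial_\nu\xi)^2,\\
\cQ_0(h):=\|h\|^2+\|\xi\|^2+\|\xi(T)\|_H^2 .
\end{gather*}
Let $\theta_0$ be the infimum of $\cQ_0(h)$ subject to $\int_Z(\partial_\nu\xi)^2=1$. It is finite, and it is positive by Lemma~3.3. By Theorem~3.5, $\bar u$ satisfies the quadratic growth condition if $\theta>-\theta_0$. If $\theta<-\theta_0$, it is not locally optimal even in the sense of $\cX$. The classical Hessian $\cQ_0$ is the same coercive form in both cases.

For $-\theta_0<\theta<0$, the adjoint state is negative and of order $d$ near $Z$, whereas $\bar y$ is of order $d^2$. So $\bar u$ is locally optimal although no inequality $p+C\bar y\ge0$, of the type used in \cite{KW,CW}, holds near the contact set.

\head{Remark 4:} The same construction gives stationary controls whose free boundaries move and meet $\Gamma$. Take any smooth $d$ that satisfies {\bf (A4)}(a) and $|\nabla d|=1$ on $Z$. Put $\bar y=Y(d^+)$, and define both controls in $D$ by (2.1). On $K$, let $\bar u=0$ in the bulk, and extend $\bar u_\Gamma$ as a Lipschitz function with values below $1$. Freeze the boundary control by $\tilde u_{1_\Gamma}=\tilde u_{2_\Gamma}=\bar u_\Gamma$. Finally, let $p$ be the negative of the bulk control, together with its trace, and read off the targets from (3.4).

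\begin{thebibliography}{99}
\bibitem{CC} L. Calatroni, P. Colli, Global solution to the Allen--Cahn equation with singular potentials and dynamic boundary conditions, {\em Nonlinear Anal.} 79 (2013), 12--27.
\bibitem{CT1} E. Casas, F. Tr\"oltzsch, Second order analysis for optimal control problems: improving results expected from abstract theory, {\em SIAM J. Optim.} 22 (2012), 261--279.
\bibitem{CT2} E. Casas, F. Tr\"oltzsch, Second-order optimality conditions for weak and strong local solutions of parabolic optimal control problems, {\em Vietnam J. Math.} 44 (2016), 181--202.
\bibitem{Ch} C. Christof, Sensitivity analysis and optimal control of obstacle-type evolution variational inequalities, {\em SIAM J. Control Optim.} 57 (2019), 192--218.
\bibitem{CW0} C. Christof, G. Wachsmuth, No-gap second-order conditions via a directional curvature functional, {\em SIAM J. Optim.} 28 (2018), 2097--2130.
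\bibitem{CW} C. Christof, G. Wachsmuth, On second-order optimality conditions for optimal control problems governed by the obstacle problem, arXiv:1906.09065.
\bibitem{CNR} C. Clason, V. H. Nhu, A. R\"osch, No-gap second-order optimality conditions for optimal control of a non-smooth quasilinear elliptic equation, arXiv:2003.11478.
\bibitem{CFS} P. Colli, M. H. Farshbaf-Shaker, J. Sprekels, A deep quench approach to the optimal control of an Allen--Cahn equation with dynamic boundary condition and double obstacle potentials, arXiv:1308.5617.
\bibitem{CS} P. Colli, J. Sprekels, Optimal control of an Allen--Cahn equation with singular potentials and dynamic boundary condition, {\em SIAM J. Control Optim.} 53 (2015), 213--234. Numbering as in arXiv:1212.2359.
\bibitem{Gr} P. Grisvard, {\em Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{KW} K. Kunisch, D. Wachsmuth, Sufficient optimality conditions and semi-smooth Newton methods for optimal control of stationary variational inequalities, {\em ESAIM Control Optim. Calc. Var.} 18 (2012), 520--547.
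\bibitem{McL} W. McLean, {\em Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.
\bibitem{Mi} F. Mignot, Contr\^ole dans les in\'equations variationnelles elliptiques, {\em J. Funct. Anal.} 22 (1976), 130--185.
\bibitem{SS} S. Serfaty, J. Serra, Quantitative stability of the free boundary in the obstacle problem, arXiv:1708.01490.
\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, {\em Ann. Mat. Pura Appl.} 146 (1987), 65--96.
\bibitem{ST} J. Sprekels, F. Tr\"oltzsch, Second-order sufficient conditions for sparse optimal control of singular Allen--Cahn systems with dynamic boundary conditions, arXiv:2303.16708.
\end{thebibliography}

\end{document}
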